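\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qustn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ccs}{\mathbb{C}_{\mathrm{cs}}}
\DeclareMathOperator{\supp}{supp}

\title{F{\o}lner sets and the failure of geometric property (T) for warped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Deng and Toyota proved that the discretized warped cone of a finitely generated dense subgroup of a compact Lie group $M$ never has geometric property (T). We give a short, self-contained proof. In place of heat kernel estimates and Weyl's law, it uses one explicit test vector, the indicator function of a thin neighborhood of the diagonal in $M\times M$. The only input from Riemannian geometry is the volume of small balls.

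The same argument covers all free isometric actions on closed Riemannian manifolds, and so also reproves a recent extension due to Toyota.
\end{abstract}

\section{Introduction}

An action of a finitely generated group $G$ on a compact metric space $M$ gives rise to an unbounded metric space, the warped cone of Roe \cite{Roe}. Its level at height $t$ is obtained by stretching $M$ by the factor $t$ and adding shortcuts along the generators of $G$. A disjoint union of levels whose heights $t(n)$ tend to infinity is called a warped system. Vigolo \cite{Vig} showed that warped systems of actions with spectral gap yield expanders.

Geometric property (T), due to Willett and Yu \cite{WY12,WY14}, is a strong form of expansion. It asks for a spectral gap of the Laplacian in every representation of the algebra of controlled operators. A box space has this property exactly when the underlying group has property (T). Winkel extended the notion to non-discrete spaces and raised the analogous problem for warped systems \cite[Question 11.2]{Win}.

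\begin{qustn}\label{question}
Does every ergodic action of a property (T) group by diffeomorphisms of a compact Riemannian manifold have a warped system with geometric property (T)?
\end{qustn}

For $d\geq 5$, the group $SO(d)$ has finitely generated dense subgroups with property (T) \cite{Mar,Sul}. Hence the following theorem of Deng and Toyota answers Question \ref{question} negatively.

\begin{thm}[{\cite[Theorem 1.2]{DT}}]\label{Lie}
Let $M$ be a compact Lie group of positive dimension, and let a finitely generated dense subgroup $G$ act on it by left multiplication. Then the warped system fails geometric property (T), for every choice of heights $t(n)\to\infty$.
\end{thm}

Positive dimension is implicit in \cite{DT} and is necessary; see Remark \ref{dimension}. Together with \cite{dLV}, the theorem gives superexpanders without geometric property (T). Toyota \cite{Toy} later extended it to free isometric actions.

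Both known proofs represent a crossed product on kernels on $M\times M$ and identify the subspace of $G$-invariant kernels. They then compare a local Laplacian with the heat semigroup in both directions, and use Weyl's law to produce small nonzero spectrum in a quotient $C^*$-algebra.

The purpose of this paper is to give an elementary proof. We keep the representation on kernels, which is the idea of \cite[Section 4]{DT}. We replace all of the spectral analysis by two pointwise estimates for the single $G$-invariant kernel
\[
\xi_n=\text{the indicator function of }\{(x,z)\in M\times M: t(n)\,d(x,z)<L\}.
\]
For fixed $z$ and large $n$, this looks like a ball of radius $L$ in $\mathbb{R}^m$, where $m=\dim M$. Such a ball has a small boundary, which makes the kernel almost invariant. It also fills a vanishing proportion of much larger balls, which makes the kernel orthogonal to the invariant vectors. This is the classical F{\o}lner argument showing that $\mathbb{R}^m$ does not have property (T) (cf.~\cite[Chapter 1]{BHV}). The proof works directly from the definition of geometric property (T), and no result of \cite{DT} or \cite{Toy} is assumed.

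Section 2 contains the definitions. Section 3 constructs the representation and computes the Laplacians in it. Section 4 proves the theorem, in the generality of \cite{Toy}. Section 5 comments on the hypotheses.

\section{Preliminaries}

We begin with notation. Distances may be infinite. A subset $E\subset X\times X$ of the square of a metric space is \emph{controlled} if the distance is bounded on $E$. We put $E_x:=\{y:(x,y)\in E\}$ and write $\chi_A$ for the indicator function of $A$.

Let $X$ carry a Borel measure $\mu_X$. The \emph{support} of $T\in B(L^2(X))$ is the closed set of pairs $(x,y)$ such that $\chi_VT\chi_U\neq0$ for all open $U\ni x$ and $V\ni y$. We use the following standard properties of supports.
\begin{enumerate}[(i)]
\item If $A,A'$ are compact and $A\times A'$ misses $\supp T$, then $\chi_{A'}T\chi_A=0$. In particular, on a compact space, an operator with empty support is zero.
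\item The support of $T^*$ is the flip of that of $T$. On a compact space, if $(x,z)\in\supp(TT')$, then $(x,y)\in\supp T'$ and $(y,z)\in\supp T$ for some $y$.
\end{enumerate}
The operators with controlled support form the $*$-algebra $\Ccs[X]$.

\subsection{Geometric property (T)}

We follow \cite{Win}, in the formulation used in \cite[Section 2.1]{DT}. A controlled set $E$ is \emph{measurable} if $\bigcup_{x\in U}E_x$ is measurable whenever $U$ is; open controlled sets are examples. Assume that $X$ has bounded geometry. This means that $\sup_x\mu_X(E_x)<\infty$ for all measurable controlled $E$, and $\inf_x\mu_X(E_x)>0$ for some symmetric one. The \emph{Laplacian} of a measurable symmetric controlled set $E$ is the self-adjoint element of $\Ccs[X]$ given by
\[
(\Delta_Ef)(x):=\int_{E_x}\big(f(x)-f(y)\big)\,d\mu_X(y).
\]

\begin{dfn}\label{T}
The space $X$ has \emph{geometric property (T)} if there are a measurable symmetric controlled set $E$ and $\gamma>0$ such that every unital $*$-representation $\rho$ of $\Ccs[X]$ on a Hilbert space satisfies:
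\begin{enumerate}[(a)]
\item the spectrum of $\rho(\Delta_E)$ lies in $\{0\}\cup[\gamma,\infty)$;
\item $\ker\rho(\Delta_E)\subset\ker\rho(\Delta_F)$ for every measurable symmetric controlled set $F$.
\end{enumerate}
\end{dfn}

\subsection{Warped systems}

Let $M$ be a closed Riemannian manifold of dimension $m\geq1$, not necessarily connected, with distance $d$, volume $\mu$ and open balls $B(x,s)$. Let $G$ be a finitely generated group with word length $\ell$, acting freely and isometrically on $M$. Fix positive numbers $t_n=t(n)\to\infty$.

\begin{dfn}
Let $X_n$ be a copy of $M$ with the measure $\mu_n:=t_n^m\mu$ and the distance
\[
\delta(x,y):=\inf\sum_{i=0}^{k-1}\big(t_nd(g_ix_i,x_{i+1})+\ell(g_i)\big),
\]
where the infimum runs over chains $x=x_0,\dots,x_k=y$ in $M$ and $g_0,\dots,g_{k-1}\in G$. The \emph{warped system} is $X:=\bigsqcup_nX_n$, with infinite distance between different levels.
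\end{dfn}

For $g\in G$ and $r>0$, put
\[
B_n(x,r):=B(x,r/t_n),\qquad N_n(g,r):=\{(x,y)\in M\times M:t_nd(gx,y)<r\}.
\]
We need three elementary facts. First, on $X_n$ we have $\delta\leq t_nd$ and
\begin{equation}\label{straight}
\delta(x,y)<R\ \Longrightarrow\ (x,y)\in N_n(g,R)\text{ for some }g\text{ with }\ell(g)<R.
\end{equation}
Indeed, take a chain of cost less than $R$, put $g=g_{k-1}\cdots g_0$, and use the triangle inequality and the invariance of $d$. In particular, $\delta$ and $d$ induce the same topology.

Second, by freeness and compactness,
\begin{equation}\label{free}
\inf_{x\in M}d(gx,hx)>0\qquad(g\neq h).
\end{equation}
So for fixed $r$ and $g\neq h$, the sets $N_n(g,r)$ and $N_n(h,r)$ are disjoint for large $n$.

Third, the volume density in normal coordinates tends to $1$ at the origin, uniformly in the base point. Hence, for every $r>0$,
\begin{equation}\label{volume}
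\mu_n(B_n(x,r))\longrightarrow v(r):=\beta r^m\quad\text{uniformly in }x\in M,
\end{equation}
where $\beta$ is the volume of the unit ball of $\mathbb{R}^m$. By \eqref{straight} and \eqref{volume}, $X$ has bounded geometry.

\section{Laplacians}

In this section we let $\Ccs[X]$ act on kernels on $M\times M$ and find the action of the Laplacians. Every $T\in\Ccs[X]$ preserves the levels, so $T=\bigoplus_nT_n$. The first step is to split $T$ according to the group element by which it moves points. This is a form of the crossed product decomposition of Winkel \cite[Lemma 11.8]{Win}, and we include a proof.

An \emph{expansion} of $T$ is a family of operators $T_n^g\in B(L^2(X_n))$, uniformly bounded in norm and zero for $g$ outside a fixed finite subset of $G$, such that for some $R$ and all large $n$,
\[
T_n=\sum_{g\in G}T_n^g,\qquad \supp T_n^g\subset N_n(g,R).
\]

\begin{lem}\label{expansion}
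Every $T\in\Ccs[X]$ has an expansion, and any two expansions of $T$ agree for large $n$.
\end{lem}

\begin{proof}
Choose $R>0$ with $\delta<R$ on $\supp T$, and put $K:=\{g:\ell(g)<R\}$. By \eqref{straight}, $\supp T_n\subset\bigcup_{g\in K}N_n(g,R)$. By \eqref{free}, there is $\varepsilon>0$ with $d(gx,hx)>4\varepsilon$ for all $x\in M$ and all distinct $g,h\in K$. Partition $M$ into finitely many Borel sets $A_i\subset B(a_i,\varepsilon)$, and for $g\in K$ put
\begin{equation}\label{pieces}
T_n^g:=\sum_i\chi_{B(ga_i,2\varepsilon)}\,T_n\,\chi_{A_i}.
\end{equation}
The partition does not depend on $n$, so these operators are uniformly bounded.

Suppose $R/t_n<\varepsilon$. If $(x,y)\in\supp T_n$ and $x\in\overline{A_i}$, then $y$ lies in one of the disjoint balls $B(ga_i,2\varepsilon)$, $g\in K$. Hence $T_n=\sum_{g\in K}T_n^g$. A point $(x,y)$ of $\supp T_n^g$ satisfies $d(gx,y)\leq3\varepsilon$ and lies in $N_n(h,R)$ for some $h\in K$. Then $d(gx,hx)<4\varepsilon$, so $h=g$. Thus \eqref{pieces} is an expansion.

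The difference of two expansions of $T$ is an expansion of $0$. For large $n$, its terms have pairwise disjoint supports by \eqref{free}. Each term is minus the sum of the others, so it has empty support and vanishes.
\end{proof}

Let $\nu:=\mu/\mu(M)$, let $(u_gf)(z):=f(g^{-1}z)$ on $L^2(M,\nu)$, and put
\[
H_n:=L^2(M\times M,\mu_n\times\nu)=L^2(X_n)\otimes L^2(M,\nu).
\]
Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $\HH$ be the Hilbert space of bounded sequences $\xi_n\in H_n$, with the inner product $\lim_\omega\langle\xi_n,\xi_n'\rangle$, modulo null sequences. We write $[\xi_n]$ for the class of a sequence.

\begin{prop}\label{representation}
The formulas
\[
\pi_n(T):=\sum_{g\in G}T_n^g\otimes u_g,\qquad\rho(T)[\xi_n]:=[\pi_n(T)\xi_n]
\]
define a unital $*$-representation $\rho:\Ccs[X]\to B(\HH)$.
\end{prop}

\begin{proof}
The operators $\pi_n(T)$ are uniformly bounded. By Lemma \ref{expansion}, $\rho(T)$ does not depend on the expansion, so $\rho$ is linear and unital. Since the action is isometric, the flip of $N_n(g,R)$ is $N_n(g^{-1},R)$. Likewise, $(x,y)\in N_n(h,R')$ and $(y,z)\in N_n(g,R)$ imply $(x,z)\in N_n(gh,R+R')$. Therefore
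\[
(T^*)_n^g:=\big(T_n^{g^{-1}}\big)^*,\qquad (TT')_n^f:=\sum_{gh=f}T_n^g\,{T'_n}^{h}
\]
are expansions of $T^*$ and $TT'$. As $u$ is a unitary representation, $\rho(T^*)=\rho(T)^*$ and $\rho(TT')=\rho(T)\rho(T')$.
\end{proof}

Now let $E$ be a measurable symmetric controlled set, and let $R>\sup_E\delta$. By \eqref{straight} and \eqref{free}, for large $n$ and all $x\in X_n$, $y\in E_x$, there is a unique $g_{x,y}\in G$ with
\begin{equation}\label{label}
\ell(g_{x,y})<R,\qquad t_nd(g_{x,y}\,y,x)<R.
\end{equation}

\begin{lem}\label{laplacian}
Let $n$ be large, and let $\xi_n\in H_n$ be a bounded Borel function with $\xi_n(gx,gz)=\xi_n(x,z)$ for all $g\in G$. Then
\[
(\pi_n(\Delta_E)\xi_n)(x,z)=\int_{E_x}\big(\xi_n(x,z)-\xi_n(g_{x,y}\,y,z)\big)\,d\mu_n(y).
\]
\end{lem}

\begin{proof}
Write $\Delta_E=\phi-Q$, where $\phi$ is multiplication by $\mu_X(E_x)$ and $(Qf)(x)=\int_{E_x}f\,d\mu_X$. The operator $\phi$ is supported on the diagonal, so $\pi_n(\phi)=\phi_n\otimes1$. Expand $Q$ by \eqref{pieces}. For $y\in E_x\cap A_i$, the point $x$ lies in $B(ga_i,2\varepsilon)$ exactly when $g=g_{x,y}$. So $Q_n^g$ integrates over those $y\in E_x$ with $g_{x,y}=g$, and
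\[
(\pi_n(Q)\xi_n)(x,z)=\int_{E_x}\xi_n(y,g_{x,y}^{-1}z)\,d\mu_n(y).
\]
By invariance, the integrand equals $\xi_n(g_{x,y}\,y,z)$.
\end{proof}

\section{Proof of the main result}

A compact Lie group is given a left-invariant Riemannian metric, so every subgroup acts on it freely and isometrically. Thus Theorem \ref{Lie} is a special case of the following statement, first proved in \cite{Toy}.

\begin{thm}\label{main}
Let a finitely generated group $G$ act freely and isometrically on a closed Riemannian manifold $M$ of positive dimension. Then the warped system $X$ fails geometric property (T), for every choice of heights $t_n\to\infty$.
\end{thm}

\begin{proof}
Suppose that $E$ and $\gamma$ are as in Definition \ref{T}, and let $\rho$ be the representation of Proposition \ref{representation}. Fix $R>\sup_E\delta$ and put $C:=\sup_x\mu_X(E_x)<\infty$.

The tubes $D_n(r):=N_n(e,r)$ around the diagonal are invariant under the diagonal action of $G$. By \eqref{volume}, $(\mu_n\times\nu)(D_n(r))\to v(r)$. For $L>R$, define
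\[
\xi_n:=\chi_{D_n(L)},\qquad\xi:=[\xi_n]\in\HH,\qquad\text{so that }\|\xi\|^2=v(L).
\]

\emph{Step 1: $\xi$ is almost invariant.}
By \eqref{label}, the integrand in Lemma \ref{laplacian} vanishes unless $L-R\leq t_nd(x,z)<L+R$. It is always at most $1$ in absolute value. So for large $n$,
\[
|\pi_n(\Delta_E)\xi_n|\leq C\,\chi_{D_n(L+R)\setminus D_n(L-R)},
\]
and therefore
\begin{equation}\label{upper}
\|\rho(\Delta_E)\xi\|^2\leq C^2\big(v(L+R)-v(L-R)\big).
\end{equation}

\emph{Step 2: $\xi$ is orthogonal to $\ker\rho(\Delta_E)$.}
For $r>0$, the set $F_r:=\bigsqcup_nD_n(r)\subset X\times X$ is open, symmetric and controlled. For this set $g_{x,y}=e$, so Lemma \ref{laplacian} gives
\[
(\pi_n(\Delta_{F_r})\xi_n)(x,z)=\mu_n(B_n(x,r))\,\xi_n(x,z)-\mu_n\big(B_n(x,r)\cap B_n(z,L)\big).
\]
The last term is at most $\mu_n(B_n(z,L))$ and vanishes outside $D_n(r+L)$. By \eqref{volume},
\[
\Big\|\xi-\frac{1}{v(r)}\rho(\Delta_{F_r})\xi\Big\|\leq\frac{v(L)\,v(r+L)^{1/2}}{v(r)}.
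\]
Since $m\geq1$, the right-hand side tends to $0$ as $r\to\infty$. Each $\rho(\Delta_{F_r})$ is self-adjoint and vanishes on $\ker\rho(\Delta_E)$ by Definition \ref{T}(b). So the vectors $\rho(\Delta_{F_r})\xi$ are orthogonal to $\ker\rho(\Delta_E)$, and hence so is $\xi$.

By Step 2 and Definition \ref{T}(a), we have $\|\rho(\Delta_E)\xi\|\geq\gamma\|\xi\|$. Together with \eqref{upper}, this yields
\[
\gamma^2\leq C^2\big((1+R/L)^m-(1-R/L)^m\big).
\]
Neither $C$ nor $R$ depends on $L$, so letting $L\to\infty$ gives a contradiction.
\end{proof}

\section{Some Remarks}

We close with two comments on the hypotheses.

\begin{rmk}\label{dimension}
The assumption $m\geq1$ enters only in Step 2, and it cannot be dropped. If $M=G$ is a finite group with counting measure, then $E=\bigsqcup_nX_n\times X_n$ is controlled. Its Laplacian is $|M|(1-P)$, where $P\in\Ccs[X]$ is the projection onto the functions that are constant on each level. Since $\Delta_FP=0$ for every $F$, this warped system has geometric property (T).
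\end{rmk}

\begin{rmk}
The proof does not use density of $G$, ergodicity, or the group structure of $M$. Freeness is used only through \eqref{free}. The decisive role of the isometry assumption is that the thin tubes $D_n(L)$ are $G$-invariant. Some restriction on the action is necessary: Toyota \cite{Toy} shows that the warped system of $SL_m(\mathbb{Z})\curvearrowright\mathbb{T}^m$ with $t(n)=n$ has geometric property (T) for $m\geq3$.
\end{rmk}

\end{document}
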